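\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Reconstruction from Deninger's dynamical system]{On the reconstruction of an arithmetic scheme from Deninger's dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

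\begin{abstract}
Deninger has attached a topological space with a flow to every normal arithmetic scheme. We prove that, for separated schemes flat over $\Z$ and of any dimension, this space is a complete invariant. The flow is not needed: every homeomorphism between two such spaces covers a unique isomorphism of schemes. In particular, a number field is determined by the topological space attached to its ring of integers. The proof rests on a description of the irreducible closed subsets lying over the generic point.
\end{abstract}

\maketitle

\section*{Introduction}

C.~Deninger proposed in \cite{Den98} to study zeta functions by means of flows whose periodic orbits correspond to closed points. In \cite{Den18} he constructed such a flow, on a space $X$, for every integral normal scheme $\cX$ of finite type over $\Z$. A point of $X$ is represented by a character of the multiplicative group of an algebraically closed residue field of $\cX$, together with a positive real number. The periodic orbits come in packets indexed by the closed points $x$ of $\cX$, and have length $\log N(x)$. These lengths carry the same information as the zeta function, which does not determine $\cX$, even for rings of integers (cf.~\cite{Perlis}). This leaves the question whether $X$ determines $\cX$.

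Two earlier results bear on this question. Kucharczyk and Scholze \cite{KS}, whose work underlies Deninger's construction, realized the absolute Galois group of a field containing $\Q(\mu_\infty)$ as the \'etale fundamental group of a compact space of characters. For a number field $K$ this gives the Galois group of $K(\mu_\infty)$, which according to Shafarevich's conjecture does not depend on $K$. For the Bost--Connes systems, on the other hand, reconstruction theorems are known. A number field is determined by the action of its monoid of ideals on the Bost--Connes space \cite{CLMS}, and also by the associated $C^*$-algebra \cite{KT}.

We answer the question for separated schemes flat over $\Z$, in all dimensions and without using the flow. We show that \emph{every homeomorphism $X\to X'$ between the spaces attached to two such schemes covers a unique isomorphism $\cX\to\cX'$} (cf.~Theorem \ref{main}).

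In the second section we study the part $X_\eta$ of $X$ lying over the generic point. It is not Hausdorff, for the same reason as the quotient of the finite ad\`eles by $\Q_{>0}$ (cf.~\cite{LR}). We show that its irreducible closed subsets, other than points, are cut out by subgroups of $\overline K^\times$, where $K$ is the function field of $\cX$ (cf.~Theorem \ref{irreducible}). We also show that the sequences with a single limit define a finer topology, which is metrizable. In the third section we deduce that a homeomorphism must preserve $X_\eta$.

In the fourth and fifth sections we lift a homeomorphism to the covering of Kucharczyk and Scholze. The irreducible closed subsets force the lift to commute with translations by characters (cf.~Theorem \ref{affine}). They also reveal the action of the full Galois group of $K$, including the cyclotomic quotient which the fundamental group misses. The theorem of Neukirch, Uchida and Pop then gives an isomorphism of function fields. In the sixth section we recover the local rings from the way in which points of $X_\eta$ converge to the other points of $X$. An appendix contains the facts on coverings that we use.

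We do not treat schemes of positive characteristic. Our proof also needs, at the generic point, all the characters allowed by Deninger's condition (Tors). It therefore applies to his maximal class of characters, but not to the smaller classes of \cite{Den18} which restrict the generic characters further.

\section{Preliminaries}

\subsection{Notation}
Throughout, $\cX$ is an integral, normal, separated scheme, flat and of finite type over $\Z$. Its generic point is $\eta$ and its function field is $K$. We fix an algebraic closure $\overline K$, and let $\overline\cX$ be the normalization of $\cX$ in $\overline K$. For $x\in\overline\cX$ we write $\cO_x\subset\overline K$ for the local ring and $\kappa(x)$ for the residue field. We put
\[
G=\Gal(\overline K/K),\qquad M=\overline K^\times,\qquad V=M/\mu,\qquad E=\Hom(V,\R),
\]
where $\mu$ is the group of roots of unity. Thus $V$ is a $\Q$-vector space of countably infinite dimension, and $E\simeq\R^{\mathbb N}$ with the topology of pointwise convergence. A bar denotes the image in $V$ of an element or a subgroup of $M$. We regard functions on $V$ as functions on $M$. The group $G$ acts on functions by $(\sigma f)(a)=f(\sigma^{-1}a)$. For a discrete abelian group $B$ we write $\widehat B=\Hom(B,S^1)$, and $C^\perp\subset\widehat B$ is the annihilator of a subgroup $C$.

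A \emph{chart} is a non-empty affine open subset $\Spec R_0$ of $\cX$. We then write $R$ for the integral closure of $R_0$ in $\overline K$. When a second scheme $\cX'$ is given, the objects attached to it carry a prime.

\subsection{Deninger's space}
We recall the construction of \cite{Den18}. Let $\dot X$ be the set of pairs $(x,P)$, where $x\in\overline\cX$ and $P\colon\kappa(x)^\times\to\C^\times$ is a homomorphism satisfying
\begin{equation}\tag{Tors}
\text{the kernel of $P$ contains only finitely many roots of unity.}
\end{equation}
We denote the pair by $P$ and call $x$ its \emph{support}. If $x\in\Spec R$, we view $P$ as a multiplicative function $R\to\C$ which vanishes exactly on the prime ideal $x$. The points supported in $\Spec R$ receive the topology of pointwise convergence on $R$. These spaces glue, as open subsets, to a second countable topology on $\dot X$. The group $G$ acts continuously on $\dot X$.

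Let $X_{\rm tors}$ be the quotient of $\dot X\times\R_{>0}$ by the equivalence relation generated by
\[
(P,\lambda)\sim(\sigma P^m,m\lambda)\qquad(\sigma\in G,\ m\geq1).
\]
The flow multiplies $\lambda$ by $e^{-t}$. The support defines a continuous map $\pi\colon X_{\rm tors}\to\cX$. We call $X_\eta=\pi^{-1}(\eta)$ the \emph{generic stratum}, and its points \emph{generic}.

\begin{lem}\label{open}
The map $\dot X\times\R_{>0}\to X_{\rm tors}$ is open. Hence $X_{\rm tors}$ is second countable. If $z_n\to z$ and $(P,\lambda)$ represents $z$, then the $z_n$ have representatives converging to $(P,\lambda)$.
\end{lem}

\begin{proof}
The map $P\mapsto P^m$ is a homeomorphism of $\dot X$ onto the set of points trivial on $\mu_m$. Its inverse sends $P$ to $a\mapsto P(a^{1/m})$. This set is open, since a point of $\dot X$ maps $\mu_m$ into a fixed finite set. The saturation of an open set is a union of inverse images of its images under the maps $(P,\lambda)\mapsto(\sigma P^m,m\lambda)$, so it is open. The other assertions hold for any continuous open surjection from a second countable space.
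\end{proof}

In \cite{Den18} the power maps are first inverted, and the resulting action of $\Q_{>0}$ is then suspended, with real coordinate $1/\lambda$. Since the power maps are open embeddings, this gives the same space. Deninger's maximal class $\mathcal E_{\max}$ imposes one more condition, which removes some of the points over the non-closed points of positive residue characteristic. The following definition covers both versions.

\begin{defn}
A \emph{Deninger space} of $\cX$ is a subspace $X\subset X_{\rm tors}$ such that $X_\eta\subset X$ and $\pi(X)=\cX$.
\end{defn}

We fix such a subspace. By a \emph{cluster point} of a sequence we mean a limit of a subsequence. Limits in $X$ need not be unique.

\subsection{Norms}
Let $z\in X$ lie over a chart and be represented by $(P,\lambda)$. The function
\[
R\longrightarrow[0,\infty),\qquad a\longmapsto|P(a)|^{1/\lambda}
\]
depends only on $z$, up to the action of $G$. We call its class the \emph{norm} of $z$. The norm determines $\pi(z)$, and it is a continuous map from $\pi^{-1}(\Spec R_0)$ to the Hausdorff space $[0,\infty)^R/G$. This proves the following lemma.

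\begin{lem}\label{norm}
Two points of an irreducible subset of $X$ which lie over a common chart have the same norm, and hence the same image in $\cX$.
\end{lem}

\begin{lem}\label{dense}
The generic stratum is dense in $X$.
\end{lem}

\begin{proof}
Let $P$ be supported at a non-zero prime $x$ of $R$, and let $S\subset R\smallsetminus\{0\}$ be finite. Choose a finite extension $K_1/K$ containing $S$. The ring $R\cap K_1$ is noetherian, so some discrete valuation $v$ of $K_1$ has centre $x\cap K_1$ on it. Extend $v$ to a homomorphism $M\to\Q$.

Let $\Gamma\subset\cO_x^\times$ be the group generated by $S\smallsetminus x$. The restriction of $P$ to the finite cyclic group $\Gamma\cap\mu$ extends to a character of $\mu$ with finite kernel. Since $\C^\times$ is divisible, $P|_\Gamma$ extends to a character $P_0$ of $M$ satisfying (Tors). As $s\to\infty$, the characters $P_0e^{-sv}$ converge to $P$ on $S$.
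\end{proof}

\subsection{Finitely generated fields}
We use the following theorem. It is due to Neukirch and Uchida \cite{Uchida} for number fields, and to Pop \cite{Pop94,Pop00} in general (cf.~\cite{Szamuely}).

\begin{thm}\label{pop}
Let $K$ and $K'$ be finitely generated extensions of $\Q$, and let $\psi\colon G\to G'$ be an isomorphism of profinite groups between their absolute Galois groups. There is an isomorphism of fields $\gamma\colon\overline K\to\overline K{}'$ such that $\gamma(K)=K'$ and $\psi(\sigma)=\gamma\sigma\gamma^{-1}$ for all $\sigma\in G$.
\end{thm}

Recall that a finitely generated field $K_1$ contains only finitely many roots of unity, and that $K_1^\times$ is a free abelian group modulo torsion.

\begin{lem}\label{fields}
\emph{(i)} The group $G$ acts faithfully on the set of lines of $V$.

\emph{(ii)} If $x$ is a non-zero prime of $R$, the image of $1+x$ in $V$ is not contained in a line.

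\emph{(iii)} Let $K_1/K$ be finite, and let $w$ be the number of roots of unity in $K_1$. If $a\in K_1^\times$ is an $n$-th power in $K_1(\mu)$, then $a^w$ is an $n$-th power in $K_1$.
\end{lem}

\begin{proof}
(i) An element $\sigma$ fixing every line acts on $V$ by a scalar. This scalar is $1$, because $\sigma$ fixes $\bar 2$. If $\sigma a\neq a$, the numbers $(\sigma a+k)/(a+k)$, for $k\in\Z$, are then distinct roots of unity in $K(a,\sigma a)$. This is impossible.

(ii) Take $0\neq f\in x$. Since $R$ is a Jacobson domain, it has a maximal ideal $\mathfrak n_1$ not containing $f$. Choose $a_1\in\mathfrak n_1\cap(1+fR)$. Next take a maximal ideal $\mathfrak n_2$ not containing $fa_1$, and $a_2\in\mathfrak n_2\cap(1+fR)$. If $a_1^ia_2^j\in\mu$, localization at $\mathfrak n_2$ gives $j=0$, and localization at $\mathfrak n_1$ then gives $i=0$.

(iii) Put $\Delta=\Gal(K_1(\mu)/K_1)\subset\widehat\Z^\times$. The Kummer class of $a$ lies in $H^1(\Delta,\mu_n)$. As $\Delta$ is abelian, this group is killed by $\delta-1$ for every $\delta\in\Delta$. These elements generate the closed ideal $w\widehat\Z$ of the profinite integers.
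\end{proof}

\section{The irreducible closed subsets of the generic stratum}

\subsection{Coordinates}
Let $\cP\subset\widehat M$ be the set of characters which are injective on $\mu$. It is closed, hence compact. For $(\rho,Q,\lambda)\in E\times\cP\times\R_{>0}$, let
\[
[\rho,Q,\lambda]\in X_\eta
\]
be the class of $(e^{\lambda\rho}Q,\lambda)$. A unitary character of $M$ whose kernel meets $\mu$ in $\mu_m$ is the $m$-th power of a unique element of $\cP$. Hence we obtain a continuous bijection
\begin{equation}\label{coordinates}
(E\times\cP\times\R_{>0})/G\longrightarrow X_\eta,
\end{equation}
and the representatives of $[\rho,Q,\lambda]$ are the pairs $(\sigma(e^{m\lambda\rho}Q^m),m\lambda)$. By Lemma \ref{open}, a sequence $[\rho_n,Q_n,\lambda_n]$ converges to $[\rho,Q,\lambda]$ if and only if
\begin{equation}\label{convergence}
(\sigma_n\rho_n,\ \sigma_nQ_n^{m_n},\ m_n\lambda_n)\longrightarrow(\rho,Q,\lambda)
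\end{equation}
for some $\sigma_n\in G$ and some integers $m_n\geq1$.

The norm of $[\rho,Q,\lambda]$ is the class of $e^\rho$. The resulting map $X_\eta\to E/G$ is continuous and open. We denote by $F_\rho$ its fibre over the class of $\rho$. This fibre is closed in $X$, since over each chart it is a level set of the norm.

\begin{defn}
Let $\rho\in E$, let $A\subset M$ be a torsion-free subgroup, and let $\theta\colon A\to\R$ be a homomorphism. We put
\[
\Lambda(\rho,A,\theta)=\{[\rho,Q,\lambda]\ :\ Q(a)=e^{i\lambda\theta(a)}\text{ for all }a\in A\}\subset F_\rho.
\]
\end{defn}

Since $A\cap\mu=1$, the group $A$ embeds in $V$, and we may extend $\theta$ to $V$ when convenient. For the same reason, $\Lambda(\rho,A,\theta)$ contains points with any prescribed value of $\lambda$ and any prescribed injective restriction $Q|_\mu$. In particular it is infinite. For $\sigma\in G$ we have
\begin{equation}\label{conjugate}
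\Lambda(\sigma\rho,\sigma A,\sigma\theta)=\Lambda(\rho,A,\theta).
\end{equation}

\subsection{The classification}

\begin{lem}\label{limit}
Let $z_n=[\rho_n,Q_n,\lambda_n]$, with $\rho_n\to\rho$ and $\lambda_n\to0$. There are a pair $(A,\theta)$ and a subsequence which converges to every point of $\Lambda(\rho,A,\theta)$ and has no other cluster point in $X_\eta$.
\end{lem}

\begin{proof}
Let $H_n\subset\widehat M\times\R$ be the cyclic group generated by $(Q_n,\lambda_n)$. The ambient group is second countable. After passing to a subsequence, the $H_n$ therefore converge in the sense of Kuratowski to a closed subset $H$. This means that every point of $H$ is a limit of points $h_n\in H_n$, and that every cluster point of such a sequence lies in $H$. It follows that $H$ is a subgroup.

We claim that $H$ maps onto $\widehat\mu\times\R$. Fix $(c,\lambda)$ in this group, and choose $N_n\to\infty$ with $N_n!\,\lambda_n\to0$. Since $Q_n$ is injective on $\mu$, there are integers $m_n$ such that
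\[
Q_n^{m_n}=c\ \text{ on }\mu_{N_n!},\qquad |m_n\lambda_n-\lambda|\leq N_n!\,\lambda_n.
\]
The sequence $(Q_n^{m_n},m_n\lambda_n)$ has a cluster point, as $\widehat M$ is compact. This point lies in $H$ and maps to $(c,\lambda)$.

By the claim, the annihilator of $H$ in $M\times\R$ meets $\mu\times\R$ trivially. It is thus the graph of a homomorphism $-\theta\colon A\to\R$, with $A$ torsion-free. Pontryagin duality gives
\[
H=\{(Q,\lambda)\ :\ Q|_A=e^{i\lambda\theta}\}.
\]
By \eqref{convergence}, the sequence converges to every point of $\Lambda(\rho,A,\theta)$. Conversely, suppose that \eqref{convergence} holds along a subsequence, with limit $(\rho_1,Q,\lambda)$. We may assume that $\sigma_n\to\sigma$. Then $\rho_1=\sigma\rho$ and $(\sigma^{-1}Q,\lambda)\in H$, so the limit lies in $\Lambda(\rho,A,\theta)$.
\end{proof}

\begin{lem}\label{exponents}
In \eqref{convergence}, either $m_n=1$ for all large $n$, or $\lambda_n\to0$ along a subsequence.
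\end{lem}

\begin{proof}
If $m_n$ took a value $m>1$ infinitely often, then $Q$ would be trivial on $\mu_m$, whereas $Q\in\cP$. So either $m_n=1$ for large $n$, or $m_n$ is unbounded. In the second case we use $m_n\lambda_n\to\lambda$.
\end{proof}

\begin{thm}\label{irreducible}
\emph{(i)} An irreducible closed subset of $X$ which meets $X_\eta$ is either a point or a set $\Lambda(\rho,A,\theta)$.

\emph{(ii)} If $A$ is divisible, then $\Lambda(\rho,A,\theta)$ is closed in $X$ and irreducible.

\emph{(iii)} The fibres $F_\rho$ are the maximal irreducible subsets of $X_\eta$.
\end{thm}

\begin{proof}
(i) Let $Z$ be such a subset. A generic point lies over every chart, so $Z\subset F_\rho$ for some $\rho$, by Lemma \ref{norm}. Take a countable basis of non-empty open subsets of $Z$, and choose $z_n=[\rho,Q_n,\lambda_n]$ in the intersection of the first $n$ of them. Every subsequence of $(z_n)$ converges to every point of $Z$, and has no other cluster point.

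If $\lambda_n\to0$ along a subsequence, then $Z=\Lambda(\rho,A,\theta)$ by Lemma \ref{limit}. If not, Lemma \ref{exponents} shows that $z_n$ converges to every point of $Z$ in the Hausdorff space on the left of \eqref{coordinates}. Then $Z$ is a point.

(ii) The equation $Q|_A=e^{i\lambda\theta}$ is preserved by $(Q,\lambda)\mapsto(Q^m,m\lambda)$ and by limits. Since $G$ is compact, \eqref{convergence} shows that $\Lambda(\rho,A,\theta)$ is closed in $F_\rho$, and hence in $X$.

The group $M/A$ is isomorphic to $\mu\times V/\bar A$, and $V/\bar A$ is a countable $\Q$-vector space. Any injective character of $\mu$ therefore extends to a character $Q_0\in\widehat M$ with kernel exactly $A$. The powers of $Q_0$ are dense in the compact group $A^\perp$, so they visit each of its non-empty open subsets with bounded gaps. Put
\begin{equation}\label{sequence}
z_n=[\rho,\ Q_0e^{i\theta/n},\ 1/n]\in\Lambda(\rho,A,\theta).
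\end{equation}
Let $Q\in\cP$ and $\lambda>0$ satisfy $Q|_A=e^{i\lambda\theta}$. We can choose $m_n\geq1$ with $m_n/n\to\lambda$ and $Q_0^{m_n}\to Qe^{-i\lambda\theta}$. By \eqref{convergence}, $z_n\to[\rho,Q,\lambda]$. So a single sequence in $\Lambda(\rho,A,\theta)$ converges to all its points, and this set is irreducible.

(iii) Apply (ii) with $A=1$, and Lemma \ref{norm}.
\end{proof}

\subsection{The fine topology}

\begin{defn}
The \emph{fine topology} on $X_\eta$ is the one for which \eqref{coordinates} is a homeomorphism.
\end{defn}

This topology is metrizable, since $G$ is compact.

\begin{prop}\label{fine}
A sequence in $X_\eta$ converges to $z$ in the fine topology if and only if it converges to $z$ in $X_\eta$ and has no other cluster point there. Hence every homeomorphism $X_\eta\to X'_{\eta'}$ is a homeomorphism for the fine topologies.
\end{prop}

\begin{proof}
Suppose that $[\rho_n,Q_n,\lambda_n]$ converges finely to $z$. Then $\lambda_n$ is bounded away from $0$. By Lemma \ref{exponents}, every convergent subsequence converges finely, so its limit is $z$.

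Suppose that the sequence converges to $z$, but not finely. By Lemma \ref{exponents}, $\lambda_n\to0$ along a subsequence. After acting by the elements $\sigma_n$ of \eqref{convergence}, we may apply Lemma \ref{limit}. It gives infinitely many cluster points.
\end{proof}

\section{Homeomorphisms preserve the generic stratum}

From now on, $h\colon X\to X'$ is a homeomorphism between Deninger spaces of two schemes $\cX$ and $\cX'$.

\begin{lem}\label{baire}
The union of the fibres $F_\rho$ such that $h(F_\rho)\subset X'_{\eta'}$ is dense in $X$.
\end{lem}

\begin{proof}
Cover $\cX'$ by finitely many charts. Let $Z$ be a proper closed subset of $\cX'$ whose complement lies in all of them. There are countably many such $Z$, and they cover $\cX'\smallsetminus\{\eta'\}$.

If $h(F_\rho)$ has a point outside $\pi'^{-1}(Z)$, then it is disjoint from $\pi'^{-1}(Z)$, by Theorem \ref{irreducible}(iii) and Lemma \ref{norm}. Hence
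\[
X_\eta\cap h^{-1}\pi'^{-1}(Z)=\bigcup_{\rho\in B_Z}F_\rho
\]
for a $G$-stable subset $B_Z$ of $E$. By Lemma \ref{dense}, applied to $X'$ and to $X$, the left side is closed and nowhere dense in $X_\eta$. Since $X_\eta\to E/G$ is continuous and open, $B_Z$ is closed and nowhere dense in $E$.

By Baire's theorem, the complement of the union of the $B_Z$ is dense in $E$. The corresponding fibres map into $X'_{\eta'}$. Their union is dense in $X_\eta$, and hence in $X$.
\end{proof}

\begin{thm}\label{generic}
We have $h(X_\eta)=X'_{\eta'}$.
\end{thm}

\begin{proof}
By symmetry, it suffices to exclude a non-generic point $y\in X$ such that $h(y)$ is generic. Suppose that $y$ is such a point. Lemma \ref{baire} gives a sequence $y_n\to y$ with $y_n\in F_{\rho_n}$ and $h(F_{\rho_n})\subset X'_{\eta'}$. Choose a decomposition $M=\mu\times A$ and an injective homomorphism $\theta\colon V\to\R$. Put $\Lambda_n=\Lambda(\rho_n,A,\theta)$.

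We first show that no sequence $w_n\in\Lambda_n$ has a cluster point in $X$. Write $w_n=[\rho_n,Q_n,\lambda_n]$ with $Q_n|_A=e^{i\lambda_n\theta}$, and suppose that $w$ is a cluster point. By Lemma \ref{open} and the compactness of $G$, there is a representative $(P,\lambda)$ of $w$ such that, along a subsequence,
\[
e^{m_n\lambda_n\rho_n}Q_n^{m_n}\longrightarrow P,\qquad m_n\lambda_n\longrightarrow\lambda.
\]
Let $x\in\Spec R$ be the support of $P$, and let $a\in1+x$. Some positive power $a^k$ lies in $A$. From $P(a^k)=1$ we obtain $k\lambda\theta(a)\in2\pi\Z$. Thus $\theta(1+x)\subset(2\pi/\lambda)\Q$. Since $\theta$ is injective, Lemma \ref{fields}(ii) shows that $x=0$. So $w$ is generic.

Now take a chart $\Spec R_0$ containing the image of $y$, and a non-zero $f\in R_0$ vanishing at that image. The value of the norm at $f$ is a continuous function over this chart. It takes the same value at $w_n$ and at $y_n$. It vanishes at $y$, but not at $w$. This is a contradiction.

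On the other hand, $h(\Lambda_n)$ is an infinite irreducible closed set. It lies in the fibre $F_{\rho'_n}$ containing $h(y_n)$. Since $h(y_n)$ converges to the generic point $h(y)$, we may choose the $\rho'_n$ so that they converge in $E'$. By Theorem \ref{irreducible}(i), the set $h(\Lambda_n)$ contains a point $[\rho'_n,Q'_n,1]$. These points have a cluster point, because $\cP'$ is compact. Their inverse images form a sequence $w_n\in\Lambda_n$ with a cluster point, which we have just excluded.
\end{proof}

\section{The lift of a homeomorphism}

\subsection{The covering of Kucharczyk and Scholze}
Fix an injective character $\iota\colon\mu\to S^1$. Its image is the group of all complex roots of unity. Put
\[
T=\{Q\in\widehat M:Q|_\mu=\iota\},\qquad
\widetilde X=E\times T\times\R_{>0},\qquad
G_0=\Gal(\overline K/K(\mu)).
\]
The space $T$ is a torsor under $\widehat V$. We let $\widehat V$ act on $\widetilde X$ by
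\[
\chi\cdot(\rho,Q,\lambda)=(\rho,\chi Q,\lambda).
\]
As observed in \cite{KS}, the group $G_0$ acts freely on $T$. Indeed, let $1\neq\sigma\in G_0$. Kummer theory over the fixed field of $\sigma$ gives $a\in M$ with $\sigma a/a\in\mu\smallsetminus\{1\}$. Then $Q(\sigma a)\neq Q(a)$ for every $Q\in T$.

\begin{lem}\label{component}
The map $\widetilde X/G_0\to X_\eta$ is a homeomorphism onto a connected component for the fine topology, and every component arises from some $\iota$. Each component is dense in $X$ for the original topology.
\end{lem}

\begin{proof}
Restriction to $\mu$ maps $X_\eta$ to the set of $G$-orbits of injective characters of $\mu$, continuously for the fine topology. This set is finite and discrete, because the cyclotomic character of $K$ has open image. The connected space $\widetilde X/G_0$ maps bijectively to the fibre over the orbit of $\iota$. This map is closed, since $\widetilde X$ is closed in $E\times\cP\times\R_{>0}$ and $G$ is compact.

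For the density, take $A=1$, $\theta=0$ and $Q_0\in T$ in \eqref{sequence}. We obtain a sequence in the component converging to every point of $F_\rho$. We conclude by Lemma \ref{dense}.
\end{proof}

By Theorem \ref{generic} and Proposition \ref{fine}, we can choose $\iota'$ so that $h$ induces a homeomorphism $\widetilde X/G_0\to\widetilde X'/G_0'$. By Lemmas \ref{solenoid} and \ref{lifting}, it lifts to a homeomorphism
\[
\tilde h\colon\widetilde X\longrightarrow\widetilde X',
\]
which is equivariant for an isomorphism $\psi_0\colon G_0\to G_0'$.

By Theorem \ref{irreducible}(iii), the map $h$ sends fibres onto fibres. The $E'$-coordinate of $\tilde h(\rho,Q,\lambda)$ therefore stays in one $G'$-orbit when $(Q,\lambda)$ varies. Such an orbit is totally disconnected, while $T\times\R_{>0}$ is connected. So this coordinate is a function $\bar h(\rho)$ of $\rho$ alone. The same holds for the inverse of $\tilde h$. Hence
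\[
\bar h\colon E\longrightarrow E'
\]
is a homeomorphism which maps $G$-orbits onto $G'$-orbits.

For $a\in M$, let $e_a\colon\widetilde X\to S^1$ be the function $(\rho,Q,\lambda)\mapsto Q(a)$. By Lemma \ref{solenoid}, the map $a\mapsto e_a$ identifies $V$ with the group of homotopy classes of maps $\widetilde X\to S^1$.

\begin{defn}\label{beta}
Let $\beta\colon V\to V'$ be the isomorphism such that $e_b\circ\tilde h$ is homotopic to $e_a$ whenever $\bar b=\beta(\bar a)$. For $\chi\in\widehat V$, put $\beta_*\chi=\chi\circ\beta^{-1}$.
\end{defn}

\subsection{Fibres without symmetry}
We call $\rho\in E$ \emph{regular} if both $\rho$ and $\bar h(\rho)$ are injective homomorphisms. Since $V$ and $V'$ are countable, Baire's theorem shows that the regular elements are dense in $E$. They form a $G$-stable set. If $\rho$ is regular, then $\rho$ and $\bar h(\rho)$ have trivial stabilizers, by Lemma \ref{fields}(i). In that case the inverse image of $\Lambda(\rho,A,\theta)$ in $\{\rho\}\times T\times\R_{>0}$ is
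\[
C(A,\theta)=\{(Q,\lambda)\in T\times\R_{>0}\ :\ Q|_A=e^{i\lambda\theta}\},
\]
and likewise over $\bar h(\rho)$. We write $\tilde h_\rho\colon T\times\R_{>0}\to T'\times\R_{>0}$ for the restriction of $\tilde h$.

\begin{lem}\label{direction}
Let $\rho$ be regular and let $A$ be torsion-free and divisible. Then there is a pair $(A',\theta')$ such that
\[
h\bigl(\Lambda(\rho,A,\theta)\bigr)=\Lambda(\bar h(\rho),A',\theta').
\]
For any such pair, $\tilde h_\rho(C(A,\theta))=C(A',\theta')$ and $\bar A'=\beta(\bar A)$.
\end{lem}

\begin{proof}
The existence of $(A',\theta')$ follows from Theorem \ref{irreducible} and \eqref{conjugate}. Taking inverse images gives the equality $\tilde h_\rho(C(A,\theta))=C(A',\theta')$.

For any torsion-free $A$, choose $Q_0\in T$ trivial on $A$. The map $(\chi,\lambda)\mapsto(Q_0\chi e^{i\lambda\theta},\lambda)$ is a homeomorphism
\[
\widehat{V/\bar A}\times\R_{>0}\longrightarrow C(A,\theta).
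\]
Thus $C(A,\theta)$ is connected if and only if $V/\bar A$ is torsion-free, that is, if and only if $A$ is divisible. In that case Lemma \ref{solenoid} shows that $e_a$ is null-homotopic on $C(A,\theta)$ if and only if $\bar a\in\bar A$. Applying these two remarks to $A$ and $A'$, we find that $A'$ is divisible and that $\bar A'=\beta(\bar A)$.
\end{proof}

Let $D$ be a line of $V$. We say that $C(A,\theta)$ has \emph{direction} $D$ if $\bar A=D$.

\begin{lem}\label{intersection}
The intersection of the sets of direction $D$ containing a given point $(Q,\lambda)$ is $QD^\perp\times\{\lambda\}$.
\end{lem}

\begin{proof}
Each of these sets contains $QD^\perp\times\{\lambda\}$. For the other inclusion, let $M_D\subset M$ be the inverse image of $D$, and choose $a\in M_D\smallsetminus\mu$. There are infinitely many $\theta\in\Hom(D,\R)$ such that $Q(a)e^{-i\lambda\theta(a)}$ is a root of unity. For such a $\theta$, the character $Qe^{-i\lambda\theta}$ of $M_D$ takes its values in $\iota(\mu)$. Its kernel $A$ therefore satisfies $M_D=\mu\times A$. So $C(A,\theta)$ has direction $D$ and contains $(Q,\lambda)$.

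Let $(Q_1,\lambda_1)$ lie in the intersection. For each of these $\theta$, we have
\[
Q_1=Q\,e^{i(\lambda_1-\lambda)\theta}\quad\text{on }M_D,
\]
since both sides agree on $\mu$ and on $A$. Take two distinct choices $\theta_1$ and $\theta_2$. The homomorphism $(\lambda_1-\lambda)(\theta_1-\theta_2)$ maps the divisible group $D$ into $2\pi\Z$, so it is zero. Hence $\lambda_1=\lambda$, and $Q_1=Q$ on $M_D$.
\end{proof}

\subsection{Translations}

\begin{thm}\label{affine}
For all $\chi\in\widehat V$ and $z\in\widetilde X$, we have $\tilde h(\chi\cdot z)=(\beta_*\chi)\cdot\tilde h(z)$.
\end{thm}

\begin{proof}
By continuity we may assume that $z=(\rho,Q,\lambda)$ with $\rho$ regular. Let $D$ be a line of $V$. By Lemma \ref{direction}, applied to $h$ and to its inverse, $\tilde h_\rho$ maps the sets of direction $D$ bijectively to the sets of direction $\beta D$. By Lemma \ref{intersection}, it maps each $D^\perp$-orbit onto a $(\beta D)^\perp$-orbit.

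For two distinct lines we have $D_1^\perp D_2^\perp=\widehat V$. So $\tilde h$ maps the $\widehat V$-orbit of $z$ into the $\widehat{V'}$-orbit of $\tilde h(z)$. We may thus define a continuous map $\Phi\colon\widehat V\to\widehat V$ by
\[
\tilde h(\chi\cdot z)=\beta_*\bigl(\chi\,\Phi(\chi)\bigr)\cdot\tilde h(z).
\]
For $v\in V$, the function $\chi\mapsto\Phi(\chi)(v)$ is null-homotopic by Definition \ref{beta}, and takes the value $1$ at $\chi=1$. We write it as $e^{if_v}$, with $f_v\colon\widehat V\to\R$ continuous and $f_v(1)=0$. Since $\widehat V$ is connected, $f_v$ is unique and $f_{v+w}=f_v+f_w$.

Let $v\neq0$. By the first paragraph, $e^{if_v}$ is constant on the cosets of $(\Q v)^\perp$. These cosets are connected, so $f_v$ is constant on them too. Identifying $\Q$ with $\Q v$ by $r\mapsto rv$, we regard $f_v$ as a continuous function on $\widehat\Q$.

Choose $w$ linearly independent of $v$. The restrictions of $\chi$ to $\Q v$ and $\Q w$ can be prescribed arbitrarily. Therefore
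\[
f_{v+w}(st)=f_v(s)+f_w(t)\qquad(s,t\in\widehat\Q).
\]
Taking $s=1$ or $t=1$, we see that the three functions coincide. Their common value is then a continuous homomorphism from the compact group $\widehat\Q$ to $\R$, so it is zero. Thus $\Phi=1$.
\end{proof}

\section{The Galois group and the function field}

The covering $\widetilde X$ only involves $G_0$. The rest of $G$ appears through the relation \eqref{conjugate}, because an irreducible closed set $\Lambda(\rho,A,\theta)$ meets every component of the fine topology.

\begin{prop}\label{galois}
There is an isomorphism of profinite groups $\psi\colon G\to G'$, extending $\psi_0$, such that $\beta(\sigma D)=\psi(\sigma)\beta(D)$ for every $\sigma\in G$ and every line $D$ of $V$.
\end{prop}

\begin{proof}
Fix a regular $\rho$ and put $\rho'=\bar h(\rho)$. Let $\sigma\in G$. Since $\bar h$ respects orbits, there is a unique $\tau\in G'$ with $\bar h(\sigma\rho)=\tau\rho'$. If $\sigma\in G_0$, then $\tau=\psi_0(\sigma)$.

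Let $D$ be a line, and choose a torsion-free subgroup $A$ with $\bar A=D$. By Lemma \ref{direction}, we have $h(\Lambda(\rho,A,0))=\Lambda(\rho',A',\theta')$ with $\bar A'=\beta D$. By \eqref{conjugate}, this equality can also be written
\[
h\bigl(\Lambda(\sigma\rho,\sigma A,0)\bigr)=\Lambda(\tau\rho',\tau A',\tau\theta').
\]
Lemma \ref{direction}, applied to the regular element $\sigma\rho$, now gives $\tau\beta D=\beta\sigma D$.

By Lemma \ref{fields}(i), the groups $G$ and $G'$ are groups of permutations of the lines of $V$ and $V'$. We have shown that $\beta$ conjugates the first into the second, and by symmetry onto the second. This defines $\psi$. The stabilizers of the lines are open and have trivial intersection. By compactness, their finite intersections form a basis of neighbourhoods of the identity. Hence $\psi$ is a homeomorphism.
\end{proof}

By Theorem \ref{pop}, the isomorphism $\psi$ is induced by an isomorphism of fields
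\[
\gamma\colon\overline K\longrightarrow\overline K{}',\qquad\gamma(K)=K'.
\]
We compare $\beta$ with the isomorphism $V\to V'$ induced by $\gamma$.

\begin{thm}\label{kummer}
For every subspace $W$ of $V$, we have $\beta(W)=\gamma(W)$.
\end{thm}

\begin{proof}
Let $a\in M\smallsetminus\mu$, and choose $c\in M$ such that $\gamma(\bar c)=\beta(\bar a)$. We must show that $\bar a$ and $\bar c$ are proportional. Put $K_1=K(a,c)$. For $n\geq1$, choose $n$-th roots $a_n$ of $a$ and $c_n$ of $c$.

Let $\sigma\in\Gal(\overline K/K_1(\mu))$ and $z=(0,Q,1)\in\widetilde X$. Then $\sigma^{-1}z=\chi\cdot z$, where $\chi=(Q\circ\sigma)/Q\in\widehat V$. Let $Q'$ be the $T'$-coordinate of $\tilde h(z)$. The equivariance of $\tilde h$ and Theorem \ref{affine} give
\[
Q'\circ\psi(\sigma)=Q'\cdot\beta_*\chi.
\]
Evaluating at $\gamma(c_n)$, we obtain
\[
(\iota'\circ\gamma)(\sigma c_n/c_n)=\iota(\sigma a_n/a_n).
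\]
Choose an integer $k_n$ such that $\iota=(\iota'\circ\gamma)^{k_n}$ on $\mu_n$. Then every such $\sigma$ fixes $c_na_n^{-k_n}$. So $ca^{-k_n}$ is an $n$-th power in $K_1(\mu)$.

Let $N$ be the free abelian group $K_1^\times/(\mu\cap K_1)$, written additively. Lemma \ref{fields}(iii) gives $w(\bar c-k_n\bar a)\in nN$, with $w$ independent of $n$. Hence $w\,\bar c\wedge\bar a$ is divisible by every $n$ in the free abelian group $\bigwedge^2N$. It follows that $\bar c\wedge\bar a=0$.
\end{proof}

\section{The local rings}

\subsection{Convergence to a point}
For $x\in\overline\cX$, let $W_x$ be the image of $\cO_x^\times$ in $V$. The ring $\cO_x$ is integrally closed in $\overline K$. So $W_x$ is a subspace, and its inverse image in $M$ is $\cO_x^\times$.

Let $y\in X$ and let $z_n=(\rho_n,Q_n,\lambda_n)\in\widetilde X$. We say that $z_n$ \emph{tends to $y$ along $x$} if there are integers $m_n\geq1$ and a representative $(P,\lambda)$ of $y$, with support $x$, such that
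\begin{equation}\label{along}
e^{m_n\lambda_n\rho_n}Q_n^{m_n}\longrightarrow P,\qquad m_n\lambda_n\longrightarrow\lambda.
\end{equation}
If the image of $z_n$ in $X$ converges to $y$, then a subsequence tends to $y$ along some point $x$ over $\pi(y)$. This follows from Lemma \ref{open} and the compactness of $G$.

\begin{lem}\label{units}
Suppose that $z_n$ tends to $y$ along $x$, and let $W$ be a subspace of $V$. The following conditions are equivalent.

\emph{(i)} $W_x\subset W$.

\emph{(ii)} For every sequence $\chi_n\in W^\perp$, the image of $\chi_n\cdot z_n$ in $X$ converges to $y$.
\end{lem}

\begin{proof}
Choose a chart with $x\in\Spec R$. Assume (i). Replacing $Q_n$ by $\chi_nQ_n$ in \eqref{along} changes neither the values on $R\smallsetminus x$ nor the absolute values on $x$. Since $P$ vanishes on $x$, the limit is still $P$. This gives (ii).

Assume that (i) fails. Then $\bar a\notin W$ for some $a\in R\smallsetminus x$. There are only finitely many numbers $P(\sigma a)$ with $\sigma\in G$, and $P(a)\neq0$. We can therefore choose $t\in\R$ such that none of them equals $|P(a)|e^{i\lambda t}$. Since $\bar a\notin W$, there are characters $\chi_n\in W^\perp$ such that
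\[
(\chi_nQ_n)(a)=e^{i\lambda_nt}.
\]
Suppose that the image of $\chi_n\cdot z_n$ converges to $y$. By Lemma \ref{open}, there are $\sigma_n\in G$ and $k_n\geq1$ such that
\[
\sigma_n\bigl(e^{k_n\lambda_n\rho_n}(\chi_nQ_n)^{k_n}\bigr)\longrightarrow P,\qquad k_n\lambda_n\longrightarrow\lambda.
\]
Along a subsequence, $\sigma_na$ has a constant value $\sigma a$. By \eqref{along}, $e^{\rho_n(a)}$ tends to $|P(a)|^{1/\lambda}$. Evaluating at $\sigma a$, we find
\[
P(\sigma a)=\lim e^{k_n\lambda_n\rho_n(a)}e^{ik_n\lambda_nt}=|P(a)|e^{i\lambda t}.
\]
This contradicts the choice of $t$, so (ii) fails.
\end{proof}

\subsection{The reconstruction theorem}

\begin{thm}\label{main}
Let $\cX$ and $\cX'$ be integral, normal, separated schemes, flat and of finite type over $\Z$. Let $X$ and $X'$ be Deninger spaces of $\cX$ and $\cX'$. For every homeomorphism $h\colon X\to X'$, there is a unique isomorphism of schemes $f\colon\cX\to\cX'$ such that
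\[
\pi'\circ h=f\circ\pi.
\]
\end{thm}

\begin{proof}
We keep the maps $\tilde h$, $\beta$ and $\gamma$ constructed above. Let $y\in X$. By Lemma \ref{component}, there is a sequence $z_n\in\widetilde X$ whose image converges to $y$. Passing to a subsequence, we may assume that $z_n$ tends to $y$ along some $x$, and that $\tilde h(z_n)$ tends to $h(y)$ along some $x'$.

By Theorem \ref{affine}, condition (ii) of Lemma \ref{units} holds for $(z_n,W)$ if and only if it holds for $(\tilde h(z_n),\beta W)$. Hence $\beta(W_x)=W_{x'}$. By Theorem \ref{kummer} we get $\gamma(W_x)=W_{x'}$, that is, $\gamma(\cO_x^\times)=\cO_{x'}^\times$. A local ring is additively generated by its units, so $\gamma(\cO_x)=\cO_{x'}$.

An element of $\cO_x\cap K$ lies in every $\cO_{\sigma x}$, and is therefore integral over the normal ring $\cO_{\cX,\pi(y)}$. So $\cO_x\cap K=\cO_{\cX,\pi(y)}$, and likewise for $x'$. We conclude that
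\[
\gamma\bigl(\cO_{\cX,\pi(y)}\bigr)=\cO_{\cX',\pi'(h(y))}\qquad\text{for all }y\in X.
\]
The schemes are of finite type over $\Z$. So the birational map $\cX\dashrightarrow\cX'$ given by $\gamma^{-1}$ is defined near $\pi(y)$, and sends this point to $\pi'(h(y))$. Since $\pi$ is surjective and $\cX'$ is separated, it is a morphism $f$, and $\pi'\circ h=f\circ\pi$. The inverse birational map is a morphism for the same reason. Hence $f$ is an isomorphism.

For the uniqueness, consider an automorphism of $\cX$ which fixes every point. It agrees with the identity, as a morphism, on each closed point whose residue field is a prime field. These points are dense in $\cX$, by the theorems of Chebotarev and Lang--Weil, since $\cX$ is flat over $\Z$. As $\cX$ is reduced and separated, the automorphism is the identity.
\end{proof}

\begin{cor}
Two number fields are isomorphic if and only if the spaces $X_{\rm tors}$ attached to their rings of integers are homeomorphic.
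\end{cor}

In particular, two non-isomorphic number fields with the same zeta function give flows with the same periods on spaces which are not homeomorphic.

\begin{cor}
The action of $\Aut(\cX)$ on $X_{\rm tors}$ identifies it with a retract of the group $\Homeo(X_{\rm tors})$.
\end{cor}

\begin{proof}
By the uniqueness in Theorem \ref{main}, the map $h\mapsto f$ is a homomorphism, and it is left inverse to the action.
\end{proof}

\begin{rem}
This retraction is not injective. Its kernel contains the flow and the involution given by complex conjugation of characters.
\end{rem}

\section{Appendix}

We prove the two facts on coverings used in the fourth section. They express, in the form that we need, the description of the universal profinite covering given in \cite{KS}.

\begin{lem}\label{solenoid}
Let $V$ be a countable $\Q$-vector space and let $C$ be a contractible metrizable space. Then $\widehat V\times C$ is connected, and all its finite coverings are trivial. Every continuous map $\widehat V\times C\to S^1$ is homotopic to $(\chi,c)\mapsto\chi(v)$ for a unique $v\in V$.
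\end{lem}

\begin{proof}
By homotopy invariance we may omit $C$. The space $\widehat V$ is the inverse limit of the tori $\widehat N$, where $N$ runs over the finitely generated subgroups of $V$. In particular it is connected.

For an inverse limit of compact Hausdorff spaces, the homotopy classes of maps to $S^1$ form the direct limit of those of the terms. For $\widehat N$ these classes form the group $N$, which proves the last assertion. Similarly, a covering of $\widehat V$ of degree $d$ is pulled back from some torus $\widehat N$. It becomes trivial on the torus dual to $\frac1{d!}N\subset V$.
\end{proof}

\begin{lem}\label{lifting}
Let $Z$ and $Z'$ be connected Hausdorff spaces all of whose finite coverings are trivial. Let profinite groups $H$ and $H'$ act freely and continuously on them. Every homeomorphism $h\colon Z/H\to Z'/H'$ lifts to a homeomorphism $\tilde h\colon Z\to Z'$, which is equivariant for an isomorphism of groups $H\to H'$.
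\end{lem}

\begin{proof}
Choose $z\in Z$, and choose $z'\in Z'$ over the image under $h$ of the class of $z$. Let $N$ be an open normal subgroup of $H'$. The finite group $H'/N$ acts freely on the Hausdorff space $Z'/N$, so $Z'/N\to Z'/H'$ is a finite covering. Its pull-back to $Z$ is trivial. The map $Z\to Z'/H'$ therefore has a unique lift to $Z'/N$ which sends $z$ to the class of $z'$.

These lifts are compatible, and $Z'=\varprojlim Z'/N$ because $H'$ is compact. We obtain a unique continuous lift $\tilde h$ with $\tilde h(z)=z'$. The same construction applies to $h^{-1}$, and by uniqueness the two lifts are inverse to each other.

For $\sigma\in H$, the map $\tilde h\circ\sigma$ is another lift. It is thus equal to $\sigma'\circ\tilde h$ for a unique $\sigma'\in H'$. The map $\sigma\mapsto\sigma'$ is a homomorphism, and it is bijective by symmetry.
\end{proof}

\end{document}
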